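\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\hH}{\hat H}
\newcommand{\Z}{\mathbb Z}

\title{On the Secrecy Capacity of the Gaussian Multiple Access Wiretap Channel and the Gaussian Wiretap Channel with a Helper for Arbitrary Channel Gains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-user Gaussian multiple access wiretap channel (G-MAC-WT) and the Gaussian wiretap channel with a helper (G-WT-H) at finite power and for arbitrary real gains. For the G-MAC-WT we give an outer bound with four linear inequalities and determine its distance to the secrecy capacity region, up to universal constants, for every channel. This distance is governed by how nearly the cross ratio $\lambda$ of the gains solves an integer equation of degree at most two. For almost every $\lambda$ we obtain the capacity region within a gap that is bounded over all powers simultaneously, and we characterize the $\lambda$ with this property. The secure degrees of freedom (s.d.o.f.) equal $2/3$ if and only if $\lambda$ is neither rational nor a quadratic irrational. For the G-WT-H we obtain a constant gap for every irrational $\lambda$ that is not a Liouville number, and we show that the s.d.o.f.\ equal $1/2$ if and only if $\lambda$ is irrational.
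\end{abstract}

\section{Introduction}
In the wiretap channel of Wyner \cite{Wy}, secrecy rests on a noise advantage of the legitimate receiver. A second transmitter can create such an advantage by cooperative jamming \cite{TY}. Jamming is most effective when it is aligned with the messages at the eavesdropper and occupies little room at the legitimate receiver. Whether both can be arranged depends on the strengths of the links and on the arithmetic of their gains. For this reason, optimality results have mostly been asymptotic in the power and have excluded a null set of gains. We ask how far the capacity is from the natural outer bounds for a given channel at a given power.

{\bf Previous and related work:}
Using real interference alignment \cite{Mo}, Xie and Ulukus found the s.d.o.f.\ $1/2$ of the G-WT-H and $2/3$ of the G-MAC-WT for almost all gains \cite{XU}, and later the s.d.o.f.\ region \cite{XU2}. He and Yener \cite{HY} had achieved $1/2$ for algebraic irrational cross ratios, and smaller values for rational ones. Finite-power lattice schemes appear in \cite{BSP}.

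Fritschek and Wunder \cite{FW} allowed unequal link strengths at the legitimate receiver and gave layered schemes and upper bounds for both models. Their bounds meet only for some strengths, and they point out that a satisfying G-MAC-WT converse is missing when the second user is weak. Chen and Geng \cite{CG} gave a G-WT-H converse for general strengths, and found the secure generalized degrees of freedom (g.d.o.f.) of the symmetric G-WT-H for almost all coefficients. Li and Chen \cite{LC} studied the G-MAC-WT with common randomness at the transmitters, which we do not allow.

For networks without secrecy, alignment gives constant-gap results outside an outage set of gains that depends on the power \cite{NM,OEN}. Losses of degrees of freedom caused by rational or algebraic relations among the gains are known for interference channels \cite{EO,WSV,Gu}.

{\bf Contributions:}
Our main result, Theorems~\ref{T3} and~\ref{T4}, locates the G-MAC-WT capacity region at distance of order $1+D_2$ from an explicit polygon, where $D_2$ is a Diophantine quantity. There is no symmetry assumption and no excluded set of gains. Theorems~\ref{T1} and~\ref{T2} treat the G-WT-H. The achievable schemes use the alignment pattern of \cite{XU} and the bit-level layers of \cite{FW}. The new step is to replace a scalar constellation by a progression with $O(1+D_2)$ randomly chosen directions. The converse shows that a nearly optimal code has inputs whose sums have small entropy, and that such inputs cannot avoid a quadratic relation for $\lambda$. We credit the tools from additive combinatorics where they are used.

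\section{System Model}
After absorbing the powers into the real gains $h_{ik}$, the outputs at the legitimate receiver and at the eavesdropper are
\[
Y_1=h_{11}X_1+h_{21}X_2+N_1,\qquad Y_2=h_{12}X_1+h_{22}X_2+N_2 .
\]
The noises are i.i.d.\ $\mathcal N(0,1)$, the inputs satisfy $E\|X_i^n\|^2\le n$, and all nodes know the gains. The encoders may use independent private randomness.

\subsubsection{G-WT-H}
User $i$ sends a uniform message $W_i$, and the other user sends none. We require a vanishing error probability and $\frac1nI(W_i;Y_2^n)\to0$. The secrecy capacity is denoted by $C_i$.

\subsubsection{G-MAC-WT}
The users send independent uniform messages. We require a vanishing error probability and $\frac1nI(W_1,W_2;Y_2^n)\to0$. The secrecy capacity region is $\mathcal C$ and the sum-capacity is $C_\Sigma$. Note that $C_i$ is the largest $R_i$ in $\mathcal C$.

Logarithms are binary and $\log^+x=\max\{0,\log x\}$. The letters $c,C$ denote positive universal constants, which may change from line to line. The constants in $O(\cdot)$ are universal too, and $a\lesssim b$ means $a\le b+O(1)$.

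\subsection{Secure Degrees of Freedom}
Fix four nonzero gains, multiply them by $\sqrt P$ and let $P\to\infty$. The s.d.o.f.\ are the limit of $C_i$ or $C_\Sigma$ divided by $\frac12\log P$. All our statements about them hold for both the lower and the upper limit. For the g.d.o.f., the links grow like different powers of $P$.

\subsection{Bit-Levels and the Cross Ratio}
The user that is stronger at the eavesdropper has top bit-levels which cannot be jammed. We remove them by setting
\[
b=\max\{1,\min\{|h_{12}|,|h_{22}|\}\},\qquad t_i=\pm\frac{\max\{1,|h_{i2}|\}}{b},\qquad g_i=\frac{h_{i1}}{t_i},
\]
where $t_i$ has the sign of $h_{i2}$ (positive if $h_{i2}=0$). Then $|t_i|\ge1$. Number the users so that $|g_1|\ge|g_2|$, and put
\[
n_i=\log^+|g_i|,\qquad \Delta=n_1-n_2,\qquad f=\min\{n_2,\log b\},\qquad n_p=n_2-f .
\]
If $f>0$, all gains are nonzero and the cross ratio
\[
\lambda=\frac{g_1}{g_2}=\frac{h_{11}h_{22}}{h_{21}h_{12}}
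\]
satisfies $|\lambda|=2^\Delta$. In the s.d.o.f.\ setting $\lambda$ is fixed, and $n_1$, $n_2$, $f$ stay within a bounded distance of $\frac12\log P$.

Let $\|\phi\|$ be the sum of the absolute values of the coefficients of a polynomial $\phi$. For $m=1,2$ define
\begin{equation}\label{D}
D_m=\sup_{\phi}\frac{\Big(\min\{f,\log\frac1{|\phi(\lambda)|}\}-\frac{m}{m+1}f\Big)^+}{\log(1+\|\phi\|)},
\end{equation}
where $\phi$ runs over the nonzero integer polynomials of degree at most $m$, and $\log\frac10=\infty$. If $f=0$, set $D_m=0$.

If $|\lambda|\ge\|\phi\|$, the leading term of $\phi(\lambda)$ exceeds the sum of the other terms by at least one in absolute value. Therefore
\begin{equation}\label{F1}
|\phi(\lambda)|<1\ \Longrightarrow\ \Delta\le\log\|\phi\|,\qquad\text{and hence}\qquad D_m\le\frac{f}{(m+1)\Delta}\quad(\Delta>0).
\end{equation}
If a linear $\phi$ contributes to $D_1$, then $|\phi(\lambda)^2|\le2^{-f}$. Using $\phi^2$ in \eqref{D} gives $D_1\le3D_2$.

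\section{Main Results}
\subsection{Results for the G-WT-H}
Define
\[
\bar R_1=n_1-\max\{\tfrac f2,\min\{f,\Delta\}\},\qquad \bar R_2=\min\{n_2,\tfrac12(n_1+n_2-f)\}.
\]
\begin{theorem}\label{T1}
For all gains and $i=1,2$,
\[
\bar R_i-C(1+D_1)\le C_i\le\bar R_i+C .
\]
\end{theorem}
The upper bound is of the kind proved in \cite{CG}. The new part is the lower bound. The next theorem shows that some arithmetic loss is unavoidable.

\begin{theorem}\label{T2}
\emph{(a)} Let $f>0$, and let $p,q$ be nonzero integers with $|q\lambda-p|\le2^{-f}$. With $M=|p|+|q|$,
\[
C_i\le n_1-\tfrac f2-fM^{-C}+C\log M .
\]
\emph{(b)} The s.d.o.f.\ of the G-WT-H equal $\frac12$ for every irrational $\lambda$. If $\lambda=p/q$ in lowest terms and $M=|p|+|q|$, they lie between $\frac12-CM^{-1/6}$ and $\frac12-M^{-C}$.
\end{theorem}

\subsection{Results for the G-MAC-WT}
Let $\mathcal P$ be the polygon of nonnegative rate pairs with
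\begin{align}
R_2&\le n_2,\label{P1}\\
R_1+R_2&\le \bar R_\Sigma:=n_1-\max\{\tfrac f3,\min\{f,\Delta\}\},\label{P2}\\
2R_1+R_2&\le 2n_1-f,\label{P3}\\
R_1+2R_2&\le n_1+n_2-f.\label{P4}
\end{align}
\begin{theorem}\label{T3}
For all gains and every $(R_1,R_2)\in\mathcal P$, the pair $((R_1-\gamma)^+,(R_2-\gamma)^+)$ with $\gamma=C(1+D_2)$ belongs to $\mathcal C$. Moreover, $C_\Sigma\ge\bar R_\Sigma-C(1+D_2)$.
\end{theorem}
The loss in this theorem has the right order for every channel.
\begin{theorem}\label{T4}
For all gains, every pair in $\mathcal C$ satisfies \eqref{P1}--\eqref{P4} up to an additive universal constant. Moreover,
\[
C_\Sigma\le\bar R_\Sigma-cD_2+C .
\]
\end{theorem}

\subsection{Discussion}
By the \emph{gap} we mean the least $\gamma\ge0$ for which the first assertion of Theorem~\ref{T3} holds. For the G-WT-H we mean $(\bar R_i-C_i)^+$. With $\phi$ as in \eqref{D}, let
\[
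\omega_m(\lambda)=\sup_\phi\frac{\log(1/|\phi(\lambda)|)}{\log(1+\|\phi\|)} .
\]
Then $\omega_1(\lambda)<\infty$ exactly when $\lambda$ is irrational and not a Liouville number. By Liouville's inequality, $\omega_2(\lambda)<\infty$ for all algebraic $\lambda$ of degree at least three.

\begin{corollary}\label{Cor}
\begin{enumerate}
\item If $\Delta\ge\epsilon f$, both gaps are $O(1+1/\epsilon)$, without any exceptional gains.
\item Fix nonzero gains and let $P$ grow. The G-MAC-WT gap is bounded if and only if $\omega_2(\lambda)<\infty$. The G-WT-H gap is bounded if $\omega_1(\lambda)<\infty$.
\item For $0<\epsilon<1$ there is a set of cross ratios of Lebesgue measure at most $\epsilon$ outside which both gaps are at most $C\log(2/\epsilon)$, for all link strengths and powers simultaneously.
\item The s.d.o.f.\ of the G-MAC-WT equal $\frac23$ unless $\lambda$ is a root of a nonzero integer polynomial $\phi$ of degree at most two. In that case, if $M$ is the least such $\|\phi\|$, they lie between $\frac23-\frac{C}{\log(1+M)}$ and $\frac23-\frac{c}{\log(1+M)}$.
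\end{enumerate}
\end{corollary}
\begin{proof}
Part 1 follows from \eqref{F1}.

For part 2, write $j=\log(1/|\phi(\lambda)|)$. The numerator in \eqref{D} is at most $j^+/(m+1)$, with equality at $f=j$, and it is unbounded in $f$ if $j=\infty$. So $D_m\le\omega_m/(m+1)$, and $D_m$ is unbounded as $f\to\infty$ if $\omega_m=\infty$.

For part 3, the set where a given $\phi$ has absolute value at most $\sigma<1$ has measure at most $4\sqrt\sigma$. There are $O(M^2)$ polynomials with $\|\phi\|=M$. For $w\ge8$, the set $\{\omega_2>w\}$ thus has measure $O(\sum_MM^2(1+M)^{-w/2})=O(2^{-w/2})$.

For part 4, a fixed $\phi$ with $\phi(\lambda)\ne0$ contributes nothing to \eqref{D} once $f$ is large, and there are finitely many $\phi$ of bounded norm. So $D_2/f$ tends to $0$ in the first case and to $1/(3\log(1+M))$ in the second.
\end{proof}

Part 1 settles the secure g.d.o.f.\ in the setting of \cite{FW}, where $n_2=\beta_1n_1$ and $\log b=\beta_2n_1$. For $\beta_1<1$ and $\beta_0=\min\{\beta_1,\beta_2\}$, the secure sum g.d.o.f.\ are
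\[
1-\max\{\beta_0/3,\ \min\{\beta_0,1-\beta_1\}\}.
\]
For $\beta_2=1$ this equals $1-\beta_1$, $\beta_1$ and $1-\beta_1/3$ on $[0,\frac12]$, $[\frac12,\frac34]$ and $[\frac34,1)$, respectively. The term $n_1-f/3$ in \eqref{P2} is the sum-rate bound of \cite{FW}. The term $n_1-\min\{f,\Delta\}$ supplies the converse for $\beta_1<\frac34$ that was left open there.

The two models react differently to arithmetic. At $\lambda=\sqrt2$ the G-WT-H is within a constant of its bound, whereas the G-MAC-WT loses a positive fraction of its s.d.o.f. At a rational $\lambda$ of height $M$, the s.d.o.f.\ loss is polynomially small in $M$ for the G-WT-H, but of order $1/\log M$ for the G-MAC-WT.

\section{Analysis of the Approximative Models}
Entropies and mutual informations of vectors of length $n$ are divided by $n$, and floors are taken coordinatewise. We use the following fact throughout, usually without comment.

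\begin{lemma}\label{Lest}
Let $U$ be an integer vector and $s\ge0$. If some function of $V$ estimates $U$ with mean square error $O(4^s)$ per coordinate, then $H(U|V)\lesssim s$.
\end{lemma}
\begin{proof}
Subtract the rounded estimate from $U$. An integer variable with second moment $\sigma^2$ has entropy at most $\frac12\log(2\pi e(\sigma^2+\frac1{12}))$. Apply this to each coordinate and use concavity.
\end{proof}

\subsection{Achievable Schemes for the Corner Points}
The first lemma is a simple form of the standard inner bound, cf.\ \cite{TY}.
\begin{lemma}\label{Lcode}
Let $(U_1,X_1)$ and $(U_2,X_2)$ be independent pairs, where $U_i$ is finite and $E[X_i^2|U_i]\le1$. Then the rates $R_i=(I(U_i;Y_1)-I(U_1,U_2;Y_2))^+$ form a pair in $\mathcal C$.
\end{lemma}
\begin{proof}
Let $R_1'=(I(U_1;Y_2)-\epsilon)^+$ and $R_2'=(I(U_2;Y_2|U_1)-\epsilon)^+$. User $i$ draws an i.i.d.\ codebook, indexed by a message of rate $(R_i-\epsilon)^+$ and a private random index of rate $R_i'$. It passes its codeword through the channel from $U_i$ to $X_i$. If the message rate is positive, the total rate is below $I(U_i;Y_1)$, and the receiver decodes the message by treating the other user as noise. Given both messages, the eavesdropper could decode both random indices, by the MAC coding theorem. By Fano's inequality, the leakage rate averaged over the codebooks is at most $I(U_1,U_2;Y_2)-R_1'-R_2'+o(1)\le2\epsilon+o(1)$.
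\end{proof}

The next lemma provides the constellations. Its first-moment argument is in the spirit of the projection theorems of geometric measure theory \cite{Ka}.

\begin{lemma}\label{Lprog}
Let $f>0$, $\mu=1/\lambda$ and $m\in\{1,2\}$. Let $f\le T\le f+\Delta$ and $T\ge(m+1)\Delta$. Put $k=\lceil4D_m+12\rceil$ and $L=\fl{2^{T/((m+1)k)}}$. There is $\mathbf d\in[0,1]^k$ such that, with $\Phi(u)=\langle\mathbf d,u\rangle/(kL)$, at most $2^{O(k)}$ tuples $u_0,\dots,u_m\in(\Z\cap[-2L,2L])^k$ satisfy
\[
\Big|\sum_{i=0}^m\mu^i\Phi(u_i)\Big|\le2^{-T}.
\]
\end{lemma}
\begin{proof}
We first show that every nonzero integer polynomial $\phi$ of degree at most $m$ satisfies
\begin{equation}\label{claim}
\min\Big\{T,\log\frac1{|\phi(\mu)|}\Big\}-\frac{mT}{m+1}\le(D_m+2)\log(1+\|\phi\|).
\end{equation}
The polynomial $\phi^*(X)=X^m\phi(1/X)$ has the same norm, and $|\phi(\mu)|=2^{-m\Delta}|\phi^*(\lambda)|$. If $|\phi^*(\lambda)|\ge1$, the left side is at most $m\Delta-mT/(m+1)\le0$. Otherwise it exceeds the numerator of \eqref{D} for $\phi^*$ by at most $2\Delta$, and $\Delta\le\log\|\phi\|$ by \eqref{F1}. This proves \eqref{claim}.

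Identify polynomials with vectors in $\mathbb R^{m+1}$. For $\rho=2^{i-T}$, $i=0,1,2,\dots$, let $N(\rho)$ be the number of integer points in
\[
\mathcal K_\rho=\{\phi:\ \|\phi\|_\infty\le2L,\ |\phi(\mu)|\le\rho L\}.
\]
A tuple $(u_0,\dots,u_m)$ is the same as $k$ polynomials $\phi_1,\dots,\phi_k$, and the condition reads $|\sum_ld_l\phi_l(\mu)|\le kL2^{-T}$. Choose $\mathbf d$ uniformly in $[0,1]^k$. If $\rho$ is the least value for which all $\phi_l$ lie in $\mathcal K_\rho$, the condition holds with probability at most $4k2^{-T}/\rho$. So the expected number of solutions is at most
\begin{equation}\label{count}
4k\,2^{-T}\sum_\rho N(\rho)^k/\rho .
\end{equation}

The spans of the sets $\mathcal K_\rho\cap\Z^{m+1}$ are nested, so at most four subspaces occur. Fix one of them, $\mathcal E$, of dimension $s$. Let $v\ge1$ be the covolume of $\mathcal E\cap\Z^{m+1}$ in $\mathcal E$, and let $\varepsilon$ be the Euclidean norm of the functional $\phi\mapsto\phi(\mu)$ on $\mathcal E$. For $s=0$ take $v=1$ and $\varepsilon=0$. Whenever the span is $\mathcal E$,
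\[
N(\rho)\le CL^sv^{-1}\min\{1,\rho/\varepsilon\}.
\]
Indeed, the body $\mathcal K=\mathcal K_\rho\cap\mathcal E$ contains $s$ independent lattice points, so $s\mathcal K$ contains a fundamental domain of the lattice. Its translates by the lattice points of $\mathcal K$ are disjoint and lie in $(s+1)\mathcal K$. The volume of $\mathcal K$ is $O(L^s\min\{1,\rho/\varepsilon\})$.

Since $k\ge2$, we have $\sum_\rho\min\{1,\rho/\varepsilon\}^k/\rho\le4/\max\{\varepsilon,2^{-T}\}$. Also $L^k\le2^{T/(m+1)}$. With $e=\log(1/\varepsilon)$, the contribution of $\mathcal E$ to \eqref{count} is therefore $2^{O(k)}$, provided that
\begin{equation}\label{need}
\min\{T,e\}-\frac{m+1-s}{m+1}\,T\le k\log v+O(k).
\end{equation}
This is clear for $s=0$, and for $s=m+1$, where $\varepsilon\ge1$.

For $s=1$, a generator $\phi$ of the lattice has $\|\phi\|_2=v$ and $|\phi(\mu)|=\varepsilon v$. By \eqref{claim}, the left side of \eqref{need} is at most $\log v+(D_m+2)(\log v+2)$, which suffices.

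It remains to treat $s=m=2$. Here $\mathcal E$ has a primitive integer normal $(\nu_0,\nu_1,\nu_2)$ of length $v$. It contains $\psi=\nu_1-\nu_0X$, and we take $\psi=1$ instead if $\nu_0=\nu_1=0$. Then $|\psi(\mu)^2|\le\varepsilon^2v^2$ and $\|\psi^2\|\le2v^2$. Applying \eqref{claim} to $\psi^2$ gives
\[
\min\{T,2e\}-\tfrac23T\le(D_2+3)(2\log v+2).
\]
Since $\min\{T,e\}-\frac13T\le2(\min\{T,2e\}-\frac23T)^+$, inequality \eqref{need} follows. So \eqref{count} is $2^{O(k)}$, and a suitable $\mathbf d$ exists.
\end{proof}

Put $\theta=\min\{f,\Delta\}$, $r=(f-2\Delta)^+$ and $\sigma=\min\{|f-\Delta|,\Delta\}$.

\begin{lemma}\label{Lcorner}
Each of the following pairs, with $n_p$ added to either one of its coordinates, is achievable up to the stated loss per user. In \emph{(b)--(d)} we assume $f>0$.
\begin{center}
\begin{tabular}{c|c|c|c}
&Range&Rate pair&Loss\\ \hline
\emph{(a)}&$f\le3\Delta$&$(\sigma+\theta,\,r)$ and $(\sigma+r,\,\theta)$&$O(1)$\\
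\emph{(b)}&$f\ge2\Delta$&$(f/2+\Delta,\,0)$&$O(1+D_1)$\\
\emph{(c)}&$f\ge\Delta$&$(0,\,(f+\Delta)/2)$&$O(1+D_1)$\\
\emph{(d)}&$f\ge3\Delta$&$(f/3+\Delta,\,f/3)$&$O(1+D_2)$
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
We may assume $n_1>0$. Let $\mu=g_2/g_1$. If $n_2>0$ then $|\mu|=2^{-\Delta}$. If $n_2=0$, all terms below that involve $\mu$ are absent.

A \emph{layer on} $[a,a']$ is a uniform variable on $2^{-a'}\{0,\dots,\fl{2^{a'-a}}-1\}$. It is at most $2^{-a}$ and has entropy at least $a'-a-1$. All symbols below are independent. Those named $V$ or $F$ carry messages and make up the variables $U_i$ of Lemma~\ref{Lcode}. Those named $J$ are jamming symbols. The users send
\[
X_1=\frac{A}{5t_1},\qquad X_2=\frac{B+2^{-n_2}G}{5t_2},\qquad G\sim\mathcal N(0,1).
\]
In all cases $|A|\le5$ and $|B|\le4$, so the power constraints hold. The receiver observes, after scaling, $A+\mu B$ in noise of variance $O(4^{-n_1})$.

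The additional rate $n_p$ is carried by a layer $F_0$ on $[f+\Delta,n_1]$. We add either $F_0$ to $A$, or $F_0/\mu$ to $B$. In both cases the added term is at most $2^{-f}$, and it appears as $F_0$ in $A+\mu B$. We omit it from the formulas.

\emph{Case (a).} Let $V_1,V_2,J_1,J_2$ be layers on $[0,r]$, and let $V_0,J_0$ be layers on $[r,\theta]$. Let $F$ be a layer on $[f,\Delta]$ if $f\le\Delta$, and on $[\max\{f,2\Delta\},f+\Delta]$ otherwise. This interval has length $\sigma$. For the first pair take
\[
A=V_1+\mu J_1+V_0+F,\qquad B=J_2+\mu V_2+J_0 .
\]
For the second pair exchange $V_0$ and $J_0$. In the sum
\[
A+\mu B=V_1+V_0+\mu(J_1+J_2)+\mu J_0+\mu^2V_2+F,
\]
the first five terms occupy $[0,r]$, $[r,\theta]$, $[\Delta,\Delta+r]$, $[\Delta+r,\Delta+\theta]$ and $[2\Delta,2\Delta+r]$. Here a term occupies $[a,a']$ if it is $O(2^{-a})$ and lies in $2^{-a'}\Z$. These intervals and those of $F$ and $F_0$ do not overlap. By Lemma~\ref{Lest}, each term has entropy $O(1)$ given $Y_1$ and the terms on earlier intervals. So $H(U_1,U_2|Y_1)=O(1)$.

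\emph{Cases (b)--(d).} Each of $V_1,V_2,J_1,J_2$ now has the form $\Phi(u)$ of Lemma~\ref{Lprog}, with $u$ uniform on $\{0,\dots,L-1\}^k$. We identify the symbol with $u$. Its entropy is at least $T/(m+1)-k$. Let $F$ be a layer on $[f,f+\Delta]$, and choose:
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
&$m$&$T$&$A$&$B$&$A+\mu B$\\ \hline
(b)&1&$f$&$V_1+F$&$J_2$&$V_1+\mu J_2+F$\\
(c)&1&$f+\Delta$&$J_1$&$V_2$&$J_1+\mu V_2$\\
(d)&2&$f$&$V_1+\mu J_1+F$&$J_2+\mu V_2$&$V_1+\mu(J_1+J_2)+\mu^2V_2+F$
\end{tabular}
\end{center}
The receiver sees $\sum_i\mu^i\Phi(u_i)$ with an error of second moment $O(4^{-T})$. So $\fl{2^T\sum_i\mu^i\Phi(u_i)}$ has entropy $O(1)$ given $Y_1$. By Lemma~\ref{Lprog}, applied to differences, each of its values comes from at most $2^{O(k)}$ tuples $(u_i)$. The remaining layers are resolved as in case (a). So $H(U_1,U_2|Y_1)=O(k)$.

\emph{Leakage.} If $b=1$, the eavesdropper receives bounded power and the leakage is $O(1)$. Otherwise $Y_2=\frac b5(A+B+2^{-n_2}G)+N_2$. Reveal to it those of the sums $V_1+J_2$, $V_2+J_1$, $V_0+J_0$ that occur, in cases (b)--(d) as integer vectors. For independent uniform $V,J$ on $\{0,\dots,L-1\}$ we have $I(V;V+J)\le\log(2L)-\log L=1$. So each sum leaks at most $1$ bit in case (a) and $k$ bits otherwise. What remains of $A+B$ is at most $2\cdot2^{-f}$, and it is seen in Gaussian noise of variance $4^{-n_2}+25/b^2\ge4^{-f}$. It leaks $O(1)$ bits. Lemma~\ref{Lcode} completes the proof.
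\end{proof}

\subsection{Upper Bounds from a Quantized Model}
The following reduction is a variant of the deterministic models in \cite{MXU,FW}.

\begin{lemma}\label{Lred}
Let $(R_1,R_2)\in\mathcal C$. For some $n$ there are independent pairs $(W_1,A)$ and $(W_2,B)$ with $A,B\in[0,1)^n$ such that
\[
W=(W_1,W_2),\qquad Y=\fl{g_1A+g_2B},\qquad Z=\fl{2^f(A+B)}
\]
satisfy $R_i\lesssim H(W_i)$, $H(W|Y)\lesssim0$ and $I(W;Z)\lesssim0$.
\end{lemma}
\begin{proof}
Take a long code, for which $H(W|Y_1^n)$, $I(W;Y_2^n)$ and $R_i-H(W_i)$ are at most $1$. Let $Q_i=\fl{t_iX_i^n}$ and $Q=(Q_1,Q_2)$. Let $A$ and $B$ be the fractional parts of $t_1X_1^n$ and $t_2X_2^n$.

If $|t_i|=1$, the power constraint gives $H(Q_i)\lesssim0$. If $|t_i|>1$, then $Y_2^n/b-t_iX_i^n$ has bounded power. So $H(Q|Y_2^n)\lesssim0$, and hence $I(W;Q)\lesssim0$.

Given $Q$ and $Y$, the output $Y_1^n$ is a known vector, plus a vector in $[0,1)^n$, plus noise. So $I(W;Y_1^n|Y,Q)\le\frac12$, and $H(W|Y,Q)\lesssim0$.

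If $f>0$, then $Y_2^n=b(Q_1+Q_2+A+B)+N_2^n$ and $2^f\le b$, so $H(Z|Y_2^n,Q)\lesssim0$. This is trivial if $f=0$. Hence $I(W;Z|Q)\lesssim0$.

The four quantities $H(W_i)-H(W_i|Q=q)$, $H(W|Y,Q=q)$ and $I(W;Z|Q=q)$ are nonnegative, because the messages are uniform, and they have bounded means. Fix $q$ for which their sum is bounded, and condition on $Q=q$. The users remain independent.
\end{proof}

Write $A_{[s]}=\fl{2^sA}$ and $B_{[s]}=\fl{2^sB}$, and set
\begin{gather*}
x=H(A_{[f]}),\quad y=H(B_{[f]}),\quad z=H(Z),\quad x'=H(A_{[n_1]}|A_{[f]}),\quad y'=H(B_{[n_2]}|B_{[f]}),\\
\tau=I(W;Y|A_{[f]},B_{[f]}),\qquad\alpha=I(A;Y|W),\qquad\beta=I(B;Y|W).
\end{gather*}
Inequalities \eqref{E3} and \eqref{E4} below refine the secrecy penalty and helper lemmas of \cite{XU}.

\begin{lemma}\label{Llevel}
We have $\max\{x,y\}\lesssim z$, $H(Y)\lesssim n_1$, and
\begin{align}
\tau&\lesssim\min\{n_1-f,\ x'+y',\ x'+n_2-f\},\label{E2}\\
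R_1+R_2&\lesssim x+y-z+\tau,\label{E3}\\
R_1&\lesssim H(Y)-y-y'-\alpha,\qquad R_2\lesssim H(Y)-x-x'-\beta,\label{E4}\\
3(R_1+R_2)&\lesssim2H(Y)+\tau-(z-x)-(z-y)-\alpha-\beta.\label{E5}
\end{align}
Moreover, \eqref{P1}--\eqref{P4} hold up to an additive universal constant.
\end{lemma}
\begin{proof}
Lemma~\ref{Lest} gives $x\lesssim H(Z|B)\le z$, likewise $y\lesssim z$, and $H(Y)\lesssim n_1$. It also gives \eqref{E2}, since $\tau\le H(Y|A_{[f]},B_{[f]})$. Next, $R_1+R_2\lesssim I(W;Y)\le I(W;A_{[f]},B_{[f]})+\tau$, and
\[
I(W;A_{[f]},B_{[f]})\le I(W;Z)+H(A_{[f]},B_{[f]}|Z)\lesssim x+y-z .
\]
This is \eqref{E3}. For \eqref{E4} we start from
\[
R_1\lesssim I(W_1;Y)=H(Y)-H(Y|A)-I(A;Y|W_1).
\]
Here $y+y'\lesssim H(B_{[n_2]})\lesssim H(Y|A)$ and $\alpha\le I(A;Y|W_1)+H(W_2|Y)$. The bound on $R_2$ is symmetric. Adding twice \eqref{E3} to both parts of \eqref{E4}, and using $\tau\lesssim x'+y'$, gives \eqref{E5}. In particular $R_1+R_2\lesssim n_1-f/3$.

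Adding \eqref{E3} to the first part of \eqref{E4} gives \eqref{P3}. Adding it to the second part, and using $\tau\lesssim x'+n_2-f$, gives \eqref{P4}. Further,
\[
R_2\lesssim I(W_2;Y|A)\lesssim I(W_2;B_{[n_2]})\lesssim n_2,
\]
which is \eqref{P1}.

It remains to show $R_1+R_2\lesssim n_1-\theta$, where $\theta=\min\{f,\Delta\}$. Since $\theta\le\Delta$, we have $H(Y|A_{[\theta]})\lesssim n_1-\theta$, and so
\[
R_1\lesssim I(W_1;A_{[\theta]})+I(A;Y|A_{[\theta]})\lesssim I(W_1;A_{[\theta]})+n_1-\theta-H(B_{[n_2]}).
\]
Since $\theta\le f\le n_2$, we have $H(A_{[\theta]}|Z,B_{[n_2]})\lesssim0$. Therefore
\[
I(W_1;A_{[\theta]})+R_2\lesssim I(W;A_{[\theta]},B_{[n_2]})\le I(W;Z)+H(A_{[\theta]},B_{[n_2]}|Z)\lesssim H(B_{[n_2]}).
\]
The sum of the last two displays is the required bound.
\end{proof}

\subsection{Entropy of Sums and Dilates}
For bounded random vectors in $\mathbb R^n$ put
\[
\hH(U)=H(\fl U),\qquad\delta(U;S)=I(U;\fl{U+S})\ge0 .
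\]
In $\delta(U;S)$ the two arguments are always taken independent, so that $\delta$ depends only on their laws. The next lemma is a quantized version of known sumset inequalities. See \cite{Ru} for (ii), \cite{GMT} for \eqref{dep}, and \cite{Bu,WSV} for the logarithmic dependence in (iv).

\begin{lemma}\label{Lsum}
\emph{(i)} $\delta(U;S)=\hH(U+S)-\hH(S)+O(1)$.

\emph{(ii)} For independent $U,V,S$,
\[
\delta(U;S+V)\lesssim\delta(U;S)\lesssim\delta(U+V;S)\lesssim\delta(U;S)+\delta(V;S),\qquad\delta(U;S)\lesssim\delta(U;V)+\delta(V;S).
\]

\emph{(iii)} For real $a\ne0$, $\hH(aU)\lesssim\hH(U)+\log^+|a|$ and $\delta(aU;aS)\lesssim\delta(U;S)+\log^+|a|$.

\emph{(iv)} For integers $p_1,p_2$ and any joint law of $(U_1,U_2)$,
\[
\delta(p_1U_1+p_2U_2;S)\le\delta(U_1;S)+\delta(U_2;S)+O\big(\log(2+|p_1|+|p_2|)\,(1+\delta(S;S))\big).
\]
\end{lemma}
\begin{proof}
Given $U$, the vectors $\fl{U+S}$ and $\fl S$ determine each other up to $O(1)$ bits. This gives (i). In particular, adding an independent vector lowers $\hH$ by at most $O(1)$.

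The first inequality in (ii) is data processing, because $\fl{U+S}$ and $V$ determine $\fl{U+S+V}$ up to $O(1)$ bits. The second follows from (i). Also by (i), $\delta(U+V;S)=\delta(U;V+S)+\delta(V;S)+O(1)$, and the other two follow. Part (iii) is Lemma~\ref{Lest}.

For (iv), let $(X,V)$ have any joint law and let $S'$ be an independent copy of $S$. The vector $\fl{X-V}$ is a function of $(X,V)$, and it is determined up to $O(1)$ bits by $\fl{X+S'}$ and $\fl{V+S'}$. Hence
\begin{equation}\label{dep}
\hH(X-V)\lesssim I(X,V;\fl{X+S'},\fl{V+S'})\lesssim\hH(X+S')+\hH(V+S')-\hH(S).
\end{equation}
Take $X=U+S$ and put $\kappa=1+\delta(S;S)$. By (i) and (ii), for any joint law of $(U,V)$,
\begin{equation}\label{diff}
\delta(U-V;S)\le\delta(U;S)+\delta(V;S)+O(\kappa).
\end{equation}
It follows that $\delta(-S;S)$ and $\delta(2S;S)$ are $O(\kappa)$. By (ii) and (iii),
\[
\delta(2pS;S)\lesssim\delta(2pS;2S)+\delta(2S;S)\le\delta(pS;S)+O(\kappa).
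\]
By \eqref{diff}, the same bound holds for $(2p\pm1)S$. Induction on the binary length of $p$ gives $\delta(pS;S)=O(\kappa\log(2+|p|))$. So for $p\neq0$,
\[
\delta(pU;S)\lesssim\delta(pU;pS)+\delta(pS;S)\le\delta(U;S)+O(\kappa\log(2+|p|)).
\]
Apply \eqref{diff} to $p_1U_1$ and $-p_2U_2$.
\end{proof}

\section{Analysis of the Gaussian Wiretap Channel with a Helper}
\subsection{Proof of Theorem \ref{T1}: Achievable Rate and Upper Bound}
The upper bounds follow from Lemma~\ref{Llevel}, with one rate set to zero. For the lower bounds, assign $n_p$ to the sender in Lemma~\ref{Lcorner}. The rate $\bar R_1$ is given by the first pair of (a) if $f\le2\Delta$, and by (b) otherwise. The rate $\bar R_2$ is given by the second pair of (a) if $f\le\Delta$, and by (c) otherwise. \qed

\subsection{Proof of Theorem \ref{T2}(a): Upper Bound near a Rational Cross Ratio}
Let $\eta=\log(1+M)$ and $K=\eta+(n_1-f/2-C_i)^+$. Since $M\ge2$ and $C_i\lesssim n_1-f/2$, it suffices to prove $K\ge f2^{-C\eta}$.

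Apply Lemma~\ref{Lred} with the helper's message constant. Let $U$ be $2^f$ times the sender's vector and $V$ be $2^f$ times the helper's vector. Let $\rho=\lambda$ if user 1 sends, and $\rho=1/\lambda$ otherwise. Let $J_w$ have the law of $U$ given $W=w$.

Adding \eqref{E3} to the sender's part of \eqref{E4} shows that $z-x$ and $\alpha$ are $O(K)$ if user 1 sends, and that $z-y$ and $\beta$ are $O(K)$ otherwise. The helper's gain $g$ satisfies $2^f\le|g|\le2^{n_1}$. So Lemma~\ref{Lsum}(i),(iii) gives
\begin{equation}\label{H1}
\delta(V;U)=O(K),\qquad E_w\,\delta(\rho J_w;V)=O(K),\qquad\delta(\rho U;V)\ge\tfrac f2-O(K).
\end{equation}
The last bound follows from $C_i\lesssim I(U;Y)\lesssim\delta(\rho U;V)+n_1-f$.

After exchanging $p$ and $q$ if $\rho=1/\lambda$, we have $|q\rho-p|\le2^{-f}$. Also $|\rho|^{\pm1}\le M$ by \eqref{F1}. If the coordinates of $X$ are at most $2^{f+s}$ in absolute value, $s\ge0$, then
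\begin{equation}\label{H2}
\hH(\rho X+X')\lesssim\hH(q\rho X+qX')\lesssim\hH(pX+qX')+s .
\end{equation}

The inputs need not have small doubling, that is, $\delta(V;V)$ need not be small. We produce a vector that does, by a pigeonhole argument like the one in the asymmetric Balog--Szemer\'edi--Gowers theorem \cite{TV}. Fix an integer $s\ge1$ and let $\kappa=K+f/s$. For i.i.d.\ messages $w_1,w_2,\dots$, let $T_l$ be a sum of independent vectors with the laws $J_{w_1},\dots,J_{w_l}$. The mean of $\hH(T_l)$ over the messages lies between $0$ and $f+\log l+1$. So there is $l\in\{1,2,4,\dots,2^{s-1}\}$ for which this mean grows by only $O(\kappa)$ from $l$ to $2l$.

Let $T=T_l$, and let $T'$ be formed in the same way from fresh messages. Then $\delta(T';T)$ and $\delta(T;T')$ have mean $O(\kappa)$. By Lemma~\ref{Lsum}(ii) and \eqref{H1}, the following bounds hold on average over $w_1,\dots,w_l$:
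\begin{equation}\label{H3}
\delta(T;T)=O(\kappa),\qquad E_w\,\delta(J_w;T)=O(\kappa),\qquad\delta(\rho T;V)=O(2^sK).
\end{equation}
By Markov's inequality we can fix $w_1,\dots,w_l$ so that all three hold.

Let $S=V+T$, with independent summands. By Lemma~\ref{Lsum}(ii) and secrecy,
\[
\delta(U;S)=I(W;\fl{U+S})+E_w\,\delta(J_w;S)\lesssim I(W;Z)+E_w\,\delta(J_w;T)=O(\kappa).
\]
Then $\delta(V;S)\lesssim\delta(V;U)+\delta(U;S)=O(\kappa)$, and $\delta(S;S)\lesssim\delta(V;S)+\delta(T;S)=O(\kappa)$. By \eqref{H2} and Lemma~\ref{Lsum}(iv),
\[
\hH(\rho U+V)\le\hH(S)+O(\eta\kappa).
\]
In the same way, $\hH(\rho T+T'')\le\hH(T)+O(\eta\kappa)+s$ for an independent copy $T''$ of $T$. Since $\hH(T)\lesssim\hH(\rho T)+\eta$, we get $\delta(T;\rho T)=O(\eta\kappa+s)$. Hence
\[
\hH(S)-\hH(V)\lesssim\delta(T;V)\lesssim\delta(T;\rho T)+\delta(\rho T;V)=O(\eta\kappa+2^sK).
\]
The last two displays bound $\delta(\rho U;V)$ from above. Comparing with \eqref{H1} gives
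\[
f/2\le C\eta f/s+C(\eta+2^s)K .
\]
With $s=\lceil4C\eta\rceil$ we obtain $f=O(2^sK)$, as required. \qed

\subsection{Proof of Theorem \ref{T2}(b): Achievable Scheme for a Rational Cross Ratio}
For irrational $\lambda$ we have $D_1/f\to0$, as in the proof of Corollary~\ref{Cor}, and Theorem~\ref{T1} applies. For rational $\lambda$ the upper bound follows from part (a). For the lower bound we may assume that $M$ is large. The idea is to let the sender add a few random digits that hide the carries at the eavesdropper, and that fall onto the helper's digits at the receiver.

With $\rho$ as above, let $v=\fl{(M/4)^{1/3}}$, $u=\lceil\sqrt v\rceil$ and $\xi=\rho v$. Take independent uniform digits $V_i,J_i\in\{0,\dots,v-1\}$ and $U_i\in\{0,\dots,u-1\}$, where the $V_i$ carry the message. For $l\ge1$, a block of the sender and a block of the helper are
\[
A^\circ=\sum_{i=0}^{l-1}\xi^i(V_i+vU_i),\qquad B^\circ=\sum_{i=0}^{l}\xi^iJ_i .
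\]
With $V_{-1}=U_{-1}=0$,
\[
v(\rho A^\circ+B^\circ)=\sum_{i=0}^l\xi^i\big(V_{i-1}+v(U_{i-1}+J_i)\big).
\]
The coefficients are integers in $[0,v(u+v))$, and $v(u+v)\le2v^2$. In lowest terms, the numerator or the denominator of $\xi$ has absolute value at least $M/(2v)\ge2v^2$. By the rational root theorem, the sum determines its coefficients, and hence all $V_i$. The set $\Omega$ of values of $\rho A^\circ+B^\circ$ has at most $(v(u+v))^{l+1}$ elements.

The sum $A^\circ+B^\circ$ is a function of $J_l$ and of the digits $V_i+vU_i+J_i$. Now $vU_i+J_i$ is uniform on $uv$ consecutive integers, and adding $V_i$ gives fewer than $uv+v$ values. So a block leaks at most $l\log(1+1/u)$ bits.

Take $k$ independent blocks. The sender forms $A=(c_0k)^{-1}\sum_{s=1}^kd_sA^\circ_s$ and the helper forms $B=(c_0k)^{-1}\sum_{s=1}^kd_sB^\circ_s$, where $c_0$ bounds $|A^\circ|$ and $|B^\circ|$. Each divides its signal by its $t_i$. For large $P$ the outputs are $g(\rho A+B)+N_1$ and $b(A+B)+N_2$, where $g$ is the helper's gain.

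Choose $\mathbf d$ uniformly in $[0,1]^k$. Two distinct tuples in $\Omega^k$ give noiseless outputs within distance one with probability at most $c_1k/|g|$, where $c_1$ depends only on the block. Let $k$ be the largest integer with $k|\Omega|^k\le|g|$. Then each tuple has at most $c_1$ such neighbours on average. By Jensen's inequality and Lemma~\ref{Lest}, for some $\mathbf d$ the tuple has entropy at most $\log(1+c_1)+O(1)$ given $Y_1$.

We have $k\sim\frac12\log P/\log|\Omega|$ as $P\to\infty$. By Lemma~\ref{Lcode}, the s.d.o.f.\ are at least
\[
\frac{l}{l+1}\cdot\frac{\log v-\log(1+1/u)}{2\log v+\log(1+u/v)} .
\]
As $l\to\infty$ this tends to $\frac12-O(v^{-1/2})=\frac12-O(M^{-1/6})$. \qed

\section{The Gaussian Multiple-Access Wiretap Channel}
\subsection{Proof of Theorem \ref{T3}: Achievable Region}
Recall that $D_1\le3D_2$. By time-sharing and the convexity of $(\cdot)^+$, it suffices to treat the corner points of $\mathcal P$. We write $(\cdot)_i$ for a pair of Lemma~\ref{Lcorner} with $n_p$ added to coordinate $i$.

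If $f>3\Delta$, the corner points other than the origin are (b)$_1$, (d)$_1$, (d)$_2$ and (c)$_2$. Consecutive ones are joined by the boundary lines of \eqref{P3}, \eqref{P2} and \eqref{P4}.

If $f\le3\Delta$, take the first pair of (a)$_1$ and the second pair of (a)$_2$. Both lie on the boundary line of \eqref{P2}. The first lies on the axis $R_2=0$ if $f\le2\Delta$. Otherwise it lies on the line of \eqref{P3}, which meets that axis at (b)$_1$. The second lies on the line of \eqref{P1} if $f\le\Delta$. Otherwise it lies on the line of \eqref{P4}, which meets the axis $R_1=0$ at (c)$_2$.

So every point of $\mathcal P$ is dominated by a convex combination of pairs from Lemma~\ref{Lcorner}. In both cases one of these pairs lies in $\mathcal P$ and has sum $\bar R_\Sigma$. \qed

\subsection{Proof of Theorem \ref{T4}: Sum-Rate Bound}
The first assertion is part of Lemma~\ref{Llevel}. If $f\le3\Delta$, then $D_2\le1$ by \eqref{F1}, and the second assertion follows too. So let $f>3\Delta$, where $\bar R_\Sigma=n_1-f/3$. Take a pair in $\mathcal C$ with sum $C_\Sigma$, apply Lemma~\ref{Lred}, and put
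\[
K=1+(\bar R_\Sigma-C_\Sigma)^+ .
\]
Since $C_\Sigma\lesssim\bar R_\Sigma$, it suffices to show $D_2=O(K)$.

Fix a polynomial $\phi$ that contributes to $D_2$. Put $j=\min\{f,\log(1/|\phi(\lambda)|)\}>\frac23f$ and $\eta=\log(1+\|\phi\|)$. Then $\phi$ is not constant, and $\Delta\le\eta$ by \eqref{F1}. We must show that $j-\frac23f=O(\eta K)$.

\subsubsection{A nearly optimal code is nearly tight in each step}
Each of the six quantities
\[
n_1-H(Y),\quad n_1-f-\tau,\quad z-x,\quad z-y,\quad\alpha,\quad\beta
\]
is bounded below by $-O(1)$. By \eqref{E5} their sum is $O(K)$, so each of them is $O(K)$. Adding the two parts of \eqref{E4} and using \eqref{E2} gives $C_\Sigma\lesssim2n_1-x-y-\tau$. Hence
\begin{equation}\label{M1}
x\le\tfrac23f+O(K),\qquad H(Y)\ge n_1-O(K).
\end{equation}
Let $U=2^jA$ and $V=2^jB$. Since $j\le f$, Lemma~\ref{Lsum}(i)--(iii) turns the bounds on $z-x$ and $z-y$ into
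\begin{equation}\label{M2}
\delta(V;U),\ \ \delta(U;V),\ \ \delta(U;U)=O(K).
\end{equation}

\subsubsection{The jamming parts are aligned at the receiver and cover the input}
For a value $w$ of $W$, let $J_1$ and $J_2$ be independent, with the laws of $U$ and $V$ given $W=w$. We claim that, on average over $w$,
\begin{equation}\label{M3}
\delta(J_1;U),\ \ \delta(J_2;U),\ \ \delta(\lambda J_1;J_2),\ \ \delta(J_2;\lambda J_1),\ \ \delta(U;J_1+J_2)=O(K).
\end{equation}
Conditioning reduces entropy, so the first two means are at most $\delta(U;U)$ and $\delta(V;U)$. We have $Y=\fl{g_22^{-j}(\lambda U+V)}$ and $|g_2|\ge2^j$. So by Lemma~\ref{Lsum}(iii), the next two means are at most $\alpha+O(1)$ and $\beta+O(1)$. Finally, let $U'$ be an independent copy of $U$. Up to $O(1)$, the last mean is
\begin{align*}
H(\fl{U'+U+V}\,|\,W)-H(\fl{U+V}\,|\,W)&\le\hH(U'+U+V)-\hH(U+V)+I(W;\fl{U+V})\\
&\lesssim\delta(U;U)+I(W;Z)=O(K).
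\end{align*}
This proves the claim. The five terms are nonnegative, so we can fix $w$ for which \eqref{M3} holds.

\subsubsection{Using the polynomial}
Let $p$ be the leading coefficient of $\phi$, so that $\log|p\lambda|\le2\eta$. We show that
\begin{equation}\label{M4}
\delta(p\lambda U;U)=O(\eta K).
\end{equation}
The coordinates of $\phi(\lambda)U$ and $\phi(\lambda)J_1$ are at most one in absolute value. By Lemma~\ref{Lsum}(i), such perturbations change $\delta$ by $O(1)$.

If $\phi=pX+p_0$, then $p\lambda U=-p_0U+\phi(\lambda)U$, and \eqref{M4} follows from Lemma~\ref{Lsum}(iv) and \eqref{M2}.

Now let $\phi=pX^2+p_1X+p_0$. The triangle inequality in Lemma~\ref{Lsum}(ii) gives
\[
\delta(\lambda J_1;U)\lesssim\delta(\lambda J_1;J_2)+\delta(J_2;U)=O(K).
\]
Since $p\lambda^2J_1=-p_1\lambda J_1-p_0J_1+\phi(\lambda)J_1$, Lemma~\ref{Lsum}(iv) gives $\delta(p\lambda^2J_1;U)=O(\eta K)$. It also gives $\delta(p\lambda J_1;U)=O(\eta K)$. By Lemma~\ref{Lsum}(ii),(iii) and \eqref{M3}, we obtain in turn
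\begin{align*}
\delta(p\lambda J_2;U)&\lesssim\delta(p\lambda J_2;p\lambda^2J_1)+\delta(p\lambda^2J_1;U)=O(\eta K),\\
\delta(p\lambda(J_1+J_2);U)&\lesssim\delta(p\lambda J_1;U)+\delta(p\lambda J_2;U)=O(\eta K),\\
\delta(p\lambda U;U)&\lesssim\delta(p\lambda U;p\lambda(J_1+J_2))+\delta(p\lambda(J_1+J_2);U)=O(\eta K).
\end{align*}
This proves \eqref{M4}.

\subsubsection{The receiver's output has too little entropy}
By \eqref{M2}, \eqref{M4} and Lemma~\ref{Lsum}(iv), we have $\delta(p\lambda U+pV;U)=O(\eta K)$. Since $|p|\ge1$ and $\hH(U)\lesssim x$,
\[
\hH(\lambda U+V)\lesssim\hH(p\lambda U+pV)\le x+O(\eta K).
\]
Lemma~\ref{Lsum}(iii) gives $H(Y)\lesssim\hH(\lambda U+V)+n_2-j$. Together with \eqref{M1},
\[
n_1\le\tfrac23f+n_2-j+O(\eta K).
\]
As $n_2\le n_1$, we conclude that $j-\frac23f=O(\eta K)$. \qed

\section{Conclusions}
For every real two-user G-MAC-WT, the secrecy capacity region lies at distance of order $1+D_2$ from the polygon \eqref{P1}--\eqref{P4}, up to universal additive and multiplicative constants. This yields the secure g.d.o.f.\ region, a gap that is uniform in the power for almost all gains, and an exact description of the gains for which the constant gap or the s.d.o.f.\ $2/3$ fail. For the G-WT-H we have shown a constant gap for all irrational non-Liouville cross ratios, and that the s.d.o.f.\ are $1/2$ precisely at the irrational ones.

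Two questions are not settled here. We do not find the exact s.d.o.f.\ at the exceptional cross ratios. We find only the order of the loss for the G-MAC-WT, and polynomial upper and lower bounds on it for the G-WT-H. Also, unlike for the G-MAC-WT, our bounds do not decide for every Liouville cross ratio whether the G-WT-H gap is bounded.

\end{document}
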